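# Learning Concepts Definable in First-Order Logic with Counting: Tight Bounds in the Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the degree $d$ of an $n$-element background structure governs the learnability of classifiers definable in the first-order logic with counting FOCN. Van Bergerem (LMCS 2025) gave a consistent learner that is quasi-polynomial in $d$, and a sublinear-time agnostic PAC learner for $d\le(\log\log n)^c$. We give a consistent learner that is polynomial in $d$, linear in the number of examples, and returns a formula from the target class itself. For concepts without element parameters, its running time is optimal. For binding rank $q$ and binding width $b$, we show that the largest VC dimension in degree $d$ is $2^{\Theta(d^g\log d)}$, where $g=(b+1)^q-(b+1)$. For $q\ge2$, the threshold for sublinear-time agnostic PAC learning lies at degree $\Theta((\log n/\log\log n)^{1/g})$. In particular, the PAC-learning theorem of Grohe and Ritzert for polylogarithmic degree does not extend to FOCN. Under local access, it fails even for one fixed target formula.

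## 1 Introduction

A Boolean classification problem asks for a function that explains a sequence of labelled examples and predicts the labels of unseen instances. In the framework of Grohe and Turán [14], the instances are $k$-tuples from a relational *background structure*. A classifier is given by a formula, $\ell$ elements of the structure that serve as parameters, and possibly some integer parameters. The structure is thought of as huge, so a learner should inspect only a small part of it.

Grohe and Ritzert [12] achieved this for first-order logic on structures of polylogarithmic degree, both for consistent learning and for agnostic probably approximately correct (PAC) learning. Van Bergerem [2] considered the logic FOCN of Kuske and Schweikardt [15], which adds counting terms and arithmetic. His learner compares neighbourhoods up to isomorphism, and his results are weaker than the first-order ones in two respects. The running time is only quasi-polynomial in the degree, and PAC learning requires degree at most $(\log\log n)^c$. We show that the first loss can be avoided, and we determine how much of the second is inherent.

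**Example 1.1.** In a graph, let $\deg(x)$ be the term $\#(y).E(x,y)$, and consider
$$t(x)=\#(z).\bigl(\neg E(x,z)\wedge\deg(z)=\deg(x)\bigr).$$
The value $t(v)$ cannot be computed by looking near $v$. However, it equals the total number of vertices of degree $\deg(v)$ minus the number of such neighbours of $v$. So two vertices of the same graph receive the same value whenever their neighbours have the same multiset of degrees. A learner can recognise this without knowing the global count and without an isomorphism test.

### 1.1 Our Contributions

Let $q$ and $b$ bound the binding rank and the binding width of the target formula, and put
$$r=(b+1)^q-1,\qquad g=r-b.$$
In Section 3, we extend Example 1.1 to all of FOCN. We define *local types*, which are computable in time $O(d^r)$ and capture logical equivalence within one structure exactly. They yield the following bounds for $m$ examples.

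| | Van Bergerem [2] | This paper |
|---|---|---|
| Consistent learning | $m^{O(1)}d^{\operatorname{polylog}d}$ | $O(m\,d^{r+\ell(r+1)})$, optimal for $\ell=0$ |
| Empirical risk minimisation | $m^{O(1)}d^{\operatorname{polylog}d}$ | $m^{\ell+1}d^{O(1)}$ |
| Evaluating a hypothesis | $m^{O(1)}d^{\operatorname{polylog}d}$ | $O(d^r)$ |
| Hypotheses | sphere formulas | formulas of the target class |
| Degree for sublinear PAC learning | $(\log\log n)^c$ | $c\,(\log n/\log\log n)^{1/g}$ for $q\geq2$, optimal up to $c$ |

Consistent learning is treated in Section 5, and PAC learning in Sections 6 and 7. Above the PAC threshold, $\Omega(n^k)$ examples are necessary, so no learner does substantially better than memorising all labels.

If all ranks and widths are considered together, the picture is simple. Sublinear-time consistent learning is possible exactly for degree $n^{o(1)}$, and sublinear-time PAC learning exactly for degree $(\log n)^{o(1)}$. Both statements also hold for the output format of [2].

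### 1.2 Related Work

The closest results are those in [2, Section 7], which use the Hanf normal form of [15] and the isomorphism test of [11]. We need neither tool. The local-access model, and the observation that parameters far from the examples can be dropped, are due to Grohe and Ritzert [12]. Linear lower bounds for structures of linear degree appear in [2, Section 3].

Later work restricts the logic or allows preprocessing of the whole structure. Van Bergerem and Schweikardt [5, 6] learn concepts and aggregate queries in the fragments $\mathrm{FOWA}_1$ and $\mathrm{FOC}_1$ on polylogarithmic degree after quasi-linear preprocessing. VC-dimension bounds for fixed formulas from fragments of FOCN on nowhere dense classes are proved in [7] and by van Bergerem, Lange, and Schweikardt [4]. The latter paper also gives PAC learners with at least linear preprocessing, including one for the logic FOC on bounded degree. For first-order learning on nowhere dense classes, see [3].

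Our local types are a localised form of the Weisfeiler–Leman colours that characterise counting logics [8]; see also [10]. For $b=1$, the radius $2^q-1$ is familiar from Libkin's work on locality [16]. Lemma 3.4 is a composition result in the style of Feferman and Vaught [9]. The subtraction argument in Lemma 3.5 follows the way counting terms are reduced to connected ones in [15, 13]. Morris, Geerts, Tönshoff, and Grohe [17] relate the VC dimension of graph neural networks to the number of Weisfeiler–Leman classes, and we use the same connection for formulas.

## 2 Preliminaries

We write $[s]=\{1,\dots,s\}$. Throughout, we fix integers $k,q,b\ge1$ and $\ell\ge0$, and a finite relational signature $\sigma$ with a symbol of arity at least 2. (Without such a symbol, all structures have degree 0.) Constants may depend on $\sigma,k,\ell,q,b$. We put
$$\rho_j=(b+1)^j,\qquad g_j=\rho_j-\rho_1.$$
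Thus $\rho_q=r+1$, $g_1=0$, $g_{j+1}=g_j+b\rho_j$, and $g_q=g$.

### 2.1 Relational Structures

A structure $\mathcal A$ has a finite universe $A$ of size $n$. Degree and distance refer to its Gaifman graph, in which distinct elements are adjacent if they occur together in a tuple of a relation. The number $d\ge2$ always denotes an upper bound on the degree.

The ball $N_s(\bar v)$ consists of the elements at distance at most $s$ from an entry of $\bar v$. It has at most $2|\bar v|d^s$ elements. The *$s$-sphere* of $\bar v$ is the substructure induced on this ball, with the entries of $\bar v$ marked. A *sphere formula* is a first-order formula that describes one sphere up to isomorphism. It can be constructed in time polynomial in the size of the sphere [15].

### 2.2 Logics

The *counting terms* of FOCN are built by addition and multiplication from integers, number variables, and terms $\#\bar z.\varphi$. The last of these counts the tuples $\bar z$ that satisfy $\varphi$. *Formulas* are built by the rules of first-order logic, by applying numerical predicates to counting terms, and by quantifying number variables.

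We assume that equality is among the numerical predicates, and the others are arbitrary. It will not matter whether number variables range over $\mathbb Z$, as in [2], or over $\{0,\dots,n\}$, as in [15].

The *binding rank* is the nesting depth of the constructs $\exists z$ and $\#\bar z$ over elements. The *binding width* is the largest number of variables bound by one such construct. Let $\mathrm{FOCN}[j,b]$ contain the formulas of rank at most $j$ and width at most $b$. For $|\bar z|\le b$, we abbreviate $\neg(\#\bar z.\varphi=0)$ by $\exists\bar z\,\varphi$. This adds only one to the rank.

### 2.3 Local Access and Complexity Measures

An algorithm with *local access* starts with the elements in its examples. For elements it has already obtained, it may test membership in a relation or request the $i$th neighbour, each in one step. We use a uniform-cost RAM in which elements can serve as addresses. Under the logarithmic-cost measure, our time bounds gain a factor $O(\log(nm))$. All our algorithms use local access only.

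## 3 Locality of First-Order Logic with Counting

We index tuples by variables, so an *$X$-tuple* is a map $\bar v\colon X\to A$. Its restriction to $Y\subseteq X$ is $\bar v|_Y$. The size of $X$ is always bounded by a constant.

Fix disjoint sets $Z_0,Z_1,\dots$ of $b$ variables each. When we speak of rank $j$, the set $X$ avoids $Z_0,\dots,Z_{j-1}$. A *$j$-extension* is an $I$-tuple for some $I\subseteq Z_j$, possibly empty.

We first define which entries of a tuple can interact at rank $j$. Distance alone is unsuitable, since adjacency is not quantifier-free definable when $\sigma$ has symbols of arity above 2.

**Definition 3.1.** The *$j$-blocks* of an $X$-tuple $\bar v$ form the finest partition of $X$ with the following property.

- For rank 0: the variables of every atomic formula over $X$ that $\bar v$ satisfies, including equalities, lie in one block.
- For rank $j+1$: if two variables of $X$ share a $j$-block of $\bar v\bar u$ for some $j$-extension $\bar u$, then they lie in one block.

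A union of $j$-blocks is *$j$-closed*. A $j$-extension $\bar u$ is *attached* to $\bar v$ if every $j$-block of $\bar v\bar u$ meets $X$.

**Lemma 3.2.** *Let $\bar v$ be an $X$-tuple and $Y\subseteq X$.*

1. *Every $j$-block of $\bar v|_Y$ is contained in a $j$-block of $\bar v$.*
2. *If $Y$ is $j$-closed, the $j$-blocks of $\bar v|_Y$ are the $j$-blocks of $\bar v$ inside $Y$.*
3. *The $(j+1)$-blocks do not change if Definition 3.1 uses only attached extensions.*
4. *Every $j$-block is connected in the graph that joins two variables when their values have distance at most $\rho_j$.*
5. *For each partition of $X$, a fixed $\mathrm{FOCN}[j,b]$ formula states that it is the partition into $j$-blocks.*

*Proof.* We use induction on $j$. Parts 1, 2, 4, and 5 are clear for rank 0, and the step for part 1 is immediate.

Let $x,x'\in X$ lie in a $j$-block $B$ of $\bar v\bar u$, where $\bar u$ has domain $I$. By part 2 for rank $j$, the set $B$ is a single $j$-block of $(\bar v\bar u)|_B$. By part 1, it lies within one $j$-block of $\bar v|_Y\,\bar u|_{B\cap I}$ whenever $Y\supseteq B\cap X$. Taking $Y=X$ proves part 3. A $(j+1)$-closed set containing $x$ contains $B\cap X$, and taking it as $Y$ proves part 2 for rank $j+1$.

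For part 4, join $x$ to $x'$ by a simple path in $B$ whose steps have distance at most $\rho_j$. Consecutive variables from $X$ on this path are separated by at most $b$ variables from $I$. Their values therefore have distance at most $(b+1)\rho_j=\rho_{j+1}$.

For part 5, the $(j+1)$-blocks are determined by which partitions into $j$-blocks occur among the tuples $\bar v\bar u$. Each occurrence is expressed with one quantifier $\exists\bar z$. ∎

**Definition 3.3.** The *local type* $\mathrm{lt}_0(\bar v)$ consists of the domain $X$ and the atomic formulas over $X$ that $\bar v$ satisfies. The local type $\mathrm{lt}_{j+1}(\bar v)$ is the multiset
$$\{\!\{\,\mathrm{lt}_j(\bar v\bar u)\mid\bar u\text{ is a $j$-extension attached to }\bar v\,\}\!\}.$$
We write $\mathrm{lt}$ for $\mathrm{lt}_q$.

The empty extension is attached, so $\mathrm{lt}_{j+1}(\bar v)$ determines $\mathrm{lt}_j(\bar v)$. In the next lemma, "determines" refers to a function that does not depend on the structure.

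**Lemma 3.4.** *Let $\bar v$ be an $X$-tuple, $Y\subseteq X$, and $Y'=X\setminus Y$.*

1. *The type $\mathrm{lt}_j(\bar v)$ determines the $j$-blocks of $\bar v$ and the type $\mathrm{lt}_j(\bar v|_Y)$.*
2. *Among tuples for which $Y$ is $j$-closed, $\mathrm{lt}_j(\bar v|_Y)$ and $\mathrm{lt}_j(\bar v|_{Y'})$ determine $\mathrm{lt}_j(\bar v)$.*

*Proof.* Both parts are clear for rank 0. Consider rank $j+1$.

For part 1, the blocks are determined by Lemma 3.2(3) and induction. An extension attached to $\bar v|_Y$ is attached to $\bar v$, by Lemma 3.2(1). By induction, $\mathrm{lt}_j(\bar v\bar u)$ determines $\mathrm{lt}_j(\bar v|_Y\bar u)$, and hence whether $\bar u$ is attached to $\bar v|_Y$. So we obtain $\mathrm{lt}_{j+1}(\bar v|_Y)$ by restricting and filtering the members of $\mathrm{lt}_{j+1}(\bar v)$.

For part 2, let $\bar u$ be attached to $\bar v$, with domain $I$. Every $j$-block of $\bar v\bar u$ meets exactly one of $Y$ and $Y'$. Hence $I$ splits uniquely into $J$ and $J'$ such that $Y\cup J$ is $j$-closed. By Lemma 3.2(2), $\bar u|_J$ is attached to $\bar v|_Y$, and $\bar u|_{J'}$ is attached to $\bar v|_{Y'}$.

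Conversely, by Lemma 3.2(1), two such attached extensions with disjoint domains combine to an attached extension of $\bar v$ with this splitting. We thus have a bijection between attached extensions of $\bar v$ and such pairs. By induction, the two types of a pair determine $\mathrm{lt}_j(\bar v\bar u)$. ∎

Local types ignore most of the structure. Nevertheless, within one structure, they lose no information.

**Lemma 3.5.** *Let $\bar v,\bar v'$ be $X$-tuples from the same structure with $\mathrm{lt}_j(\bar v)=\mathrm{lt}_j(\bar v')$. Under every assignment of the number variables, they satisfy the same $\mathrm{FOCN}[j,b]$ formulas with free element variables in $X$.*

*Proof.* For rank 0, the tuples satisfy the same atomic formulas, and no term depends on them. Now assume $\mathrm{lt}_{j+1}(\bar v)=\mathrm{lt}_{j+1}(\bar v')$. For $I\subseteq Z_j$ and a rank-$j$ local type $\tau$ with domain $X\cup I$, let $\nu_{\bar v}(\tau)$ be the number of *all* $I$-tuples $\bar u$ with $\mathrm{lt}_j(\bar v\bar u)=\tau$.

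*Claim.* $\nu_{\bar v}(\tau)=\nu_{\bar v'}(\tau)$.

Let $F(\tau)\subseteq I$ be the union of the blocks of $\tau$ that miss $X$. We use induction on $|F(\tau)|$, for all $I$ simultaneously. If $F(\tau)$ is empty, both numbers are the multiplicity of $\tau$ in $\mathrm{lt}_{j+1}(\bar v)$.

Otherwise, put $F=F(\tau)$. Let $\tau_1$ and $\tau_2$ be the restrictions of $\tau$ to $X\cup(I\setminus F)$ and to $F$. Let $c$ be the number of $F$-tuples of type $\tau_2$ in the structure. Choosing the two parts of $\bar u$ independently gives
$$c\cdot\nu_{\bar v}(\tau_1)=\sum_{\tau'}\nu_{\bar v}(\tau'),\tag{1}$$
where $\tau'$ ranges over the types with restrictions $\tau_1$ and $\tau_2$. The same equation, with the same $c$, holds for $\bar v'$.

By Lemma 3.2(2), $F(\tau_1)$ is empty. By Lemma 3.2(1), every $\tau'$ in the sum therefore has $F(\tau')\subseteq F$. If $F(\tau')=F$, then $F$ is closed in $\tau'$, and $\tau'=\tau$ by Lemma 3.4(2). So the induction hypothesis applies to every term of (1) except $\nu_{\bar v}(\tau)$. The claim follows.

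Let $\psi\in\mathrm{FOCN}[j,b]$, and fix the number variables. By induction on the rank, whether $\bar v\bar u$ satisfies $\psi$ depends only on $\mathrm{lt}_j(\bar v\bar u)$. By the claim, after renaming the bound variables into $Z_j$, each expression $\#\bar z.\psi$ or $\exists z\,\psi$ has the same value at $\bar v$ and $\bar v'$. Every formula of rank at most $j+1$ is built from such expressions and atomic formulas using Boolean connectives, arithmetic, numerical predicates, and number quantifiers. These operations preserve agreement under all number assignments. ∎

We regard a local type as an unordered tree with atomic types at its leaves.

**Lemma 3.6.** *For every rank-$j$ local type $\tau$, some formula $\theta_\tau\in\mathrm{FOCN}[j,b]$ without number variables holds exactly for the tuples of type $\tau$. It can be written down in time linear in the size of $\tau$.*

*Proof.* For rank 0, take a conjunction of literals. For rank $j+1$ and domain $X$, take the conjunction of the following formulas, where $\bar z_I$ lists the variables in $I$.

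- The formula $\theta_{\tau_0}$ for the member $\tau_0$ of $\tau$ with domain $X$.
- For each member $\tau'$ with domain $X\cup I$ and $I\ne\emptyset$, the equation between $\#\bar z_I.\theta_{\tau'}$ and the multiplicity of $\tau'$.
- For each nonempty $I\subseteq Z_j$, the statement that the number of attached $I$-tuples equals the number of members of $\tau$ with domain $X\cup I$. This is expressible by Lemma 3.2(5).

By Lemma 3.4(1), every tuple counted in the second item is attached. The third item excludes further attached extensions. ∎

**Lemma 3.7.** *In structures of degree at most $d$, the following holds.*

1. *A canonical string for $\mathrm{lt}(\bar v)$ is computable in time $O(d^r)$.*
2. *The type $\mathrm{lt}(\bar v)$ is the same in $\mathcal A$ and in the $r$-sphere of $\bar v$.*
3. *For a fixed domain, there are at most $2^{O(d^g\log d)}$ local types of rank $q$.*

*Proof.* Call a $j$-extension a *candidate* if its entries can be ordered so that each is within distance $\rho_j$ of $\bar v$ or of an earlier entry. Attached extensions are candidates, by Lemma 3.2(4). There are $O(d^{b\rho_j})$ candidates. We can list them in that time by following walks and removing duplicates by bucket sorting.

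For part 1, build the tree with root $\bar v$ at rank $q$ in which the children of a node of rank $j+1$ are its candidate $j$-extensions. Since $b(\rho_0+\dots+\rho_{q-1})=r$, the tree has $O(d^r)$ nodes. Compute the atomic types at the leaves. Working upwards, compute the blocks of each node from those of its children, and delete the unattached children. What remains is $\mathrm{lt}(\bar v)$. Trees with labels from a fixed finite set can be put into canonical order in linear time [1, Section 3.2].

For part 2, we show that $\mathrm{lt}_j(\bar v)$ is unchanged in every induced substructure containing $N_{\rho_j-1}(\bar v)$. This is clear for $j=0$. A $j$-extension that is attached in either structure lies in $N_{b\rho_j}(\bar v)$. As $b\rho_j+\rho_j-1=\rho_{j+1}-1$, induction shows that it gives the same rank-$j$ type in both structures. In particular, it is attached in both.

For part 3, a type of rank 1 is given by a constant number of multiplicities, each $O(d^b)$. So there are $2^{O(\log d)}$ such types. For $j\ge1$, a type of rank $j+1$ is a multiset of $O(d^{b\rho_j})$ types of rank $j$. By induction, each of these is described by $O(d^{g_j}\log d)$ bits. This gives $O(d^{g_{j+1}}\log d)$ bits in total. ∎

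## 4 Learning Problems for FOCN

Let $\mathcal H(\mathcal A)$ be the class of all functions $A^k\to\{0,1\}$ that send $\bar v$ to the truth value of $\varphi(\bar v,\bar w,\bar n)$. Here $\varphi\in\mathrm{FOCN}[q,b]$, $\bar w\in A^\ell$, and $\bar n$ is a tuple of integers. This is the concept class of [2].

A *training sequence* is a sequence $T=((\bar v_1,\lambda_1),\dots,(\bar v_m,\lambda_m))$ over $A^k\times\{0,1\}$, with $m\ge1$. We write $\mathrm{err}_T(h)$ for the fraction of examples that $h$ misclassifies. For a distribution $\mathcal D$ on $A^k\times\{0,1\}$, we write $\mathrm{err}_{\mathcal D}(h)$ for the probability of misclassification.

> **Learn-Consistent.** Given $\mathcal A$ and $T$, return $h$ with $\mathrm{err}_T(h)=0$. Rejection is allowed only if $\mathcal H(\mathcal A)$ contains no such function.
>
> **Learn-ERM.** Given $\mathcal A$ and $T$, return $h$ with $\mathrm{err}_T(h)\le\min_{h^*\in\mathcal H(\mathcal A)}\mathrm{err}_T(h^*)$.
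>
> **Learn-PAC.** Given $\mathcal A$, the numbers $n,d$, rationals $\varepsilon,\delta\in(0,1)$, and independent samples from $\mathcal D$, return $h$ such that $\mathrm{err}_{\mathcal D}(h)\le\min_{h^*\in\mathcal H(\mathcal A)}\mathrm{err}_{\mathcal D}(h^*)+\varepsilon$ with probability at least $1-\delta$.

In the *proper version*, the output is an $\mathrm{FOCN}[q,b]$ formula with $\ell$ element parameters. In the *sphere version*, which is the one posed in [2], it is a Boolean combination of sphere formulas of radius at most $(2b+1)^q$, again with $\ell$ parameters. Note that $r\le(2b+1)^q$. Our lower bounds apply to both versions.

Our algorithms produce *type hypotheses* $(\Theta,\bar w)$, where $|\bar w|\le\ell$ and $\Theta$ is a set of local types. Such a hypothesis accepts $\bar v$ if $\mathrm{lt}(\bar v\bar w)\in\Theta$. It is defined by $\bigvee_{\tau\in\Theta}\theta_\tau$, with unused parameters chosen arbitrarily, so it is proper. If $\Theta$ is stored in a trie, it can be evaluated in time $O(d^r)$.

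**Lemma 4.1.**

1. *The class $\mathcal H(\mathcal A)$ consists exactly of the type hypotheses.*
2. *Suppose that $\mathrm{lt}(\bar v\bar w)=\mathrm{lt}(\bar v'\bar w)$, and that all entries of $\bar w'$ have distance greater than $r+1$ from $\bar v\bar v'\bar w$. Then $\mathrm{lt}(\bar v\bar w\bar w')=\mathrm{lt}(\bar v'\bar w\bar w')$.*

*Proof.* Part 1 follows from Lemmas 3.5 and 3.6. In part 2, the variables of $\bar w'$ form a $q$-closed set in both tuples, by Lemma 3.2(4). Apply Lemma 3.4(2). ∎

## 5 Consistent Learning

**Theorem 5.1.** *The proper version of Learn-Consistent is solvable in time $O(m\,d^{r+\ell(r+1)})$, with hypotheses that can be evaluated in time $O(d^r)$. The sphere version is solvable in time $m\,d^{O(1)}$.*

*Proof.* We call the following procedure on the empty tuple, and we reject if the call ends without producing a hypothesis.

> **Search**$(\bar w)$
> 1. Compute $\mathrm{lt}(\bar v_i\bar w)$ for all $i\in[m]$ and insert these types into a trie.
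> 2. If no positive example has the same type as a negative one, output $(\{\mathrm{lt}(\bar v_i\bar w)\mid\lambda_i=1\},\bar w)$ and halt.
> 3. If $|\bar w|<\ell$, choose *one* positive $\bar v$ and *one* negative $\bar v'$ of the same type. Call **Search**$(\bar wu)$ for all $u\in N_{r+1}(\bar v\bar v'\bar w)$.

Every output is consistent with $T$. Conversely, suppose that a concept with parameters $\bar w^*$ is consistent with $T$. Consider a call in which $\bar w$ is a subtuple of $\bar w^*$ up to order, and let $\bar w'$ consist of the remaining entries.

If this call does not halt in step 2, then some positive $\bar v$ and negative $\bar v'$ have the same type over $\bar w$. Their types over $\bar w^*$ differ, by Lemma 3.5. By Lemma 4.1(2), some entry of $\bar w'$ lies in $N_{r+1}(\bar v\bar v'\bar w)$. So $|\bar w|<\ell$, and one recursive call receives a longer subtuple of $\bar w^*$. As this can happen at most $\ell$ times, the algorithm outputs a hypothesis.

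The recursion has depth at most $\ell$ and branching $O(d^{r+1})$. Each call takes time $O(md^r)$, as does writing down the formula. This gives the stated bound.

For the sphere version, output the disjunction of the $r$-sphere formulas of the tuples $\bar v_i\bar w$ with $\bar v_i$ accepted by the type hypothesis. By Lemma 3.7(2), it labels every example in the same way. ∎

For $\ell=0$, the bound $O(md^r)$ cannot be improved.

**Theorem 5.2.** *For all $d\ge2$ and $m\ge2\ell+2$, there is an input with $m$ examples, degree at most $d$, and at most $2md^r$ elements on which every deterministic local-access algorithm for Learn-Consistent makes at least $(m-2\ell-1)(d-1)^r$ queries.*

For all lower bounds, we use directed graphs with loops. We read $E(x,y)$ as $R(x,y,\dots,y)$ for a symbol $R\in\sigma$ of arity at least 2, and we leave the other relations empty. For $\bar z=(z_1,\dots,z_b)$, define
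$$
\begin{aligned}
\mathrm{step}_0(x,y)&=E(x,y)\wedge\neg E(x,x),\\
\mathrm{walk}_j(x,\bar z)&=\mathrm{step}_j(x,z_1)\wedge\textstyle\bigwedge_{i<b}\mathrm{step}_j(z_i,z_{i+1}),\\
\mathrm{step}_{j+1}(x,y)&=\exists\bar z\,\bigl(\mathrm{walk}_j(x,\bar z)\wedge\mathrm{step}_j(z_b,y)\bigr).
\end{aligned}
$$
The formula $\mathrm{step}_j$ has rank $j$. It says that a directed walk of length $\rho_j$ leads from $x$ to $y$, and that only the last vertex of the walk may carry a loop.

*Proof of Theorem 5.2.* Take $m$ disjoint complete $(d-1)$-ary trees of depth $r$, directed away from their roots. The examples are the roots, each repeated $k$ times. In $\ell+1$ of the trees, put a loop on one leaf and label the root negatively. Label all other roots positively.

Let $\chi_0(x)=E(x,x)$ and $\chi_{j+1}(x)=\exists\bar z\,(\mathrm{walk}_j(x,\bar z)\wedge\chi_j(z_b))$. At a root, $\chi_q$ says that some leaf carries a loop. So $\neg\chi_q(x_1)$ is consistent with the examples, and the algorithm must return a hypothesis. At least one negative tree and at least $m-2\ell-1$ positive trees contain none of its parameters.

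Suppose that the algorithm never asked whether a certain leaf of such a positive tree has a loop. Add this loop. The Gaifman graph is unchanged, so the algorithm has the same run and the same output. But now an automorphism that fixes the parameters swaps a positive and a negative root. The output is therefore inconsistent, which is not allowed. Hence every leaf of these positive trees was queried. ∎

**Corollary 5.3.** *On structures of degree $n^{o(1)}$, Learn-Consistent is solvable in time $m\,n^{o(1)}$. On structures of degree at most $n^{1/r}$, deterministic local-access algorithms need time $\Omega(n)$, even for $m=2\ell+2$.*

*Proof.* For the second statement, apply Theorem 5.2 with $d=\lfloor(n/2m)^{1/r}\rfloor$ and add isolated elements. ∎

## 6 PAC Learning

A set is *shattered* by a class if every labelling of the set is the restriction of a member of the class. The *VC dimension* is the largest size of a shattered set.

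**Theorem 6.1.** *Let $\mathcal A$ have size $n$ and degree at most $d$.*

1. *For some constant $C$, the VC dimension of $\mathcal H(\mathcal A)$ is at most $\min\{n^k,2^{Cd^g\log d}\}$.*
2. *Given any upper bound $V$ on this dimension, the proper version of Learn-PAC is solvable with $O((V+\log\frac1\delta)/\varepsilon^2)$ examples in time $(V+\log\frac1\delta)\cdot(d/\varepsilon)^{O(1)}$. The hypotheses can be evaluated in time $O(d^r)$.*

We group the entries of a parameter tuple into *clusters*, the connected components under "distance at most $r+1$". A cluster is *near* $\bar v$ if one of its entries lies in $N_{r+1}(\bar v)$. In that case, all its entries lie in $N_{\ell(r+1)}(\bar v)$.

**Lemma 6.2.** *Given $T$ and $\eta\in(0,1)$, we can find in time $m\,(d^{O(1)}/\eta)^\ell\, d^r$ a type hypothesis $h$ with $\mathrm{err}_T(h)\le\mathrm{err}_T(h^*)+\eta$ for all $h^*\in\mathcal H(\mathcal A)$. In particular, both versions of Learn-ERM are solvable in time $m^{\ell+1}d^{O(1)}$.*

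*Proof.* For $\ell=0$, group the examples by local type and give each group its majority label. This is optimal by Lemma 4.1(1).

Let $\ell\ge1$. Call an element *heavy* if it lies in $N_{\ell(r+1)}(\bar v_i)$ for more than $\eta m/\ell$ indices $i$. There are at most $2k\ell d^{\ell(r+1)}/\eta$ heavy elements, and we find them by scanning these balls. For every tuple $\bar w$ of at most $\ell$ heavy elements, group the examples by $\mathrm{lt}(\bar v_i\bar w)$ and take majority labels. Return the best of these hypotheses.

Let $h^*$ have parameters $\bar w^*$. Let $\bar w$ consist of those clusters of $\bar w^*$ that are near more than $\eta m/\ell$ examples. Its entries are heavy, so the algorithm tries $\bar w$. At most $\eta m$ examples are near one of the other clusters. On the remaining examples, $h^*(\bar v_i)$ depends only on $\mathrm{lt}(\bar v_i\bar w)$, by Lemmas 4.1(2) and 3.5. So some labelling of the groups has error at most $\mathrm{err}_T(h^*)+\eta$, and the majority labelling is no worse.

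The choice $\eta=1/(2m)$ gives an exact minimiser. We convert it to the sphere version as in Theorem 5.1. ∎

*Proof of Theorem 6.1.* The bound $n^k$ is trivial. Let $K=2^{O(d^g\log d)}$ bound the number of local types of tuples of length at most $k+\ell$, as in Lemma 3.7(3). Suppose that a set $S$ of $s$ tuples is shattered.

Given a concept, keep only the clusters of its parameters that are near a member of $S$, and call the result $\bar w$. By Lemmas 4.1(2) and 3.5, the value of the concept on $\bar v\in S$ depends only on $\mathrm{lt}(\bar v\bar w)$. There are at most $(1+2ksd^{\ell(r+1)})^\ell$ choices for $\bar w$. Hence
$$2^s\le2^K\bigl(1+2ksd^{\ell(r+1)}\bigr)^\ell,$$
which gives $s=O(K+\log d)$. This proves part 1.

For part 2, we use uniform convergence [18, Theorem 6.8]. For a class of VC dimension at most $V$, a sample $T$ of size $O((V+\log\frac1\delta)/\varepsilon^2)$ satisfies, with probability at least $1-\delta$,
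$$|\mathrm{err}_T(h)-\mathrm{err}_{\mathcal D}(h)|\le\varepsilon/4\quad\text{for all $h$ in the class.}$$
Draw such a sample and apply Lemma 6.2 with $\eta=\varepsilon/2$. The output $h$ belongs to $\mathcal H(\mathcal A)$. So with probability at least $1-\delta$, every $h^*\in\mathcal H(\mathcal A)$ satisfies
$$\mathrm{err}_{\mathcal D}(h)\le\mathrm{err}_T(h)+\tfrac\varepsilon4\le\mathrm{err}_T(h^*)+\tfrac{3\varepsilon}4\le\mathrm{err}_{\mathcal D}(h^*)+\varepsilon.\qquad∎$$

**Corollary 6.3.** *Let $a$ be the largest arity in $\sigma$. The sphere version of Learn-PAC is solvable in time $2^{O(d^{r+a})}(\frac1\varepsilon+\log\frac1\delta)^{O(1)}$. For fixed $\varepsilon,\delta$ and a suitable $c>0$, this is sublinear whenever $d\le c(\log n)^{1/(r+a)}$.*

*Proof.* An $r$-sphere has $O(d^r)$ elements. To describe it, we list for each element its neighbours, using $O(d\log d)$ bits, and the tuples that start with it, using $O(d^{a-1})$ bits. Thus all $r$-spheres of degree at most $d$ can be enumerated in time $2^{O(d^{r+a})}$.

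Run the learner of Theorem 6.1 to obtain $(\Theta,\bar w)$. Output the disjunction of the formulas of all spheres whose marked tuple has its local type in $\Theta$. By Lemma 3.7(2), this defines the same classifier. ∎

## 7 Lower Bounds for PAC Learning

We now show that the exponent $g$, including the factor $\log d$, is correct.

**Theorem 7.1.** *There is a constant $c>0$ such that, for all $n\ge1$ and $d\ge2$, some structure $\mathcal A$ of size $n$ and degree at most $d$ has*
$$\operatorname{VCdim}\mathcal H(\mathcal A)\ \ge\ c\cdot\min\{n^k,\,2^{cd^g\log d}\}.$$
*For $\varepsilon=\delta=1/10$, every algorithm for Learn-PAC needs at least half that many examples. This holds even if it knows $\mathcal A$ and may return an arbitrary function.*

**Corollary 7.2.** *Let $q\ge2$ and $\Delta(n)=(\log n/\log\log n)^{1/g}$.*

1. *For every $\gamma>0$, there is $c>0$ such that the proper version of Learn-PAC is solvable in time $O(n^\gamma)\cdot(\frac1\varepsilon+\log\frac1\delta)^{O(1)}$ on structures of degree at most $c\,\Delta(n)$.*
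2. *There is $C>0$ such that Learn-PAC requires $\Omega(n^k)$ examples on structures of degree at most $C\,\Delta(n)$.*

*A degree bound $d(n)$ permits sublinear-time PAC learning for all $q$ and $b$ if and only if $d(n)=(\log n)^{o(1)}$. This holds in both versions.*

*Proof.* For $d=c\,\Delta(n)$, we have $d^g\log d=(c^g/g+o(1))\log n$. Parts 1 and 2 now follow from Theorems 6.1 and 7.1. For the last statement, use Theorem 6.1 and Corollary 6.3 in one direction. In the other, use part 2 and the fact that $g$ grows without bound with $q$. ∎

We need the usual no-free-lunch argument (cf. [18, Theorem 5.1]).

**Lemma 7.3.** *Suppose that a possibly randomised procedure sees at most $|S|/2$ uniform samples from a finite set $S$, labelled by an unknown $f\colon S\to\{0,1\}$, and has no other information about $f$. Then for some $f$, its output has error above $1/10$ with probability above $1/10$.*

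*Proof.* For uniformly random $f$, each unseen point is misclassified with probability $1/2$. So the expected error is at least $1/4$. If the conclusion failed, it would be at most $1/10+1/10$. ∎

The main step is to realise many local types in few elements. Disjoint trees would lose a factor $d^{\Theta(1)}$ in the size, so we let the trees share their vertices.

**Lemma 7.4.** *There is $c'>0$ such that, with $L=\min\{n,2^{c'd^g\log d}\}$, some structure of size $n$ and degree at most $d$ has $\Omega(L)$ elements of pairwise distinct local types.*

*Proof.* We may assume that $L$, and hence $d$, is large. The construction has a parameter $D$. Its *main vertices* carry no loops, and all auxiliary vertices do. Some main vertices are called *leaves*.

*Labels.* An adjacent pair $(u,u')$ has kind $\to$, $\leftarrow$, or $\leftrightarrow$, according to which of its two edges are present. Let $W=\{\to,\leftarrow,\leftrightarrow\}^b$. A *label* is a function $\mu\colon W\to[2D]$.

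For $\pi\in W$, let the term $t_\pi(x)$ count the tuples $(z_1,\dots,z_b)$ of distinct looped vertices for which the consecutive pairs in $x,z_1,\dots,z_b$ have kinds $\pi_1,\dots,\pi_b$. This term has rank 1 and width $b$.

To give labels to the leaves, divide them into groups of size $D$. For each group and each $\pi$, create a pool of $2D$ looped vertices. For a leaf $u$ with label $\mu$ and each $\pi$, create a path $u=u_0,u_1,\dots,u_{b-1}$ of fresh looped vertices with kinds $\pi_1,\dots,\pi_{b-1}$. Join $u_{b-1}$ by kind $\pi_b$ to $\mu(\pi)$ vertices of the corresponding pool.

A tuple counted by $t_\pi(u)$ cannot repeat a vertex or visit a main vertex. It must therefore follow the path for $\pi$ and end in its pool. Hence $t_\pi(u)=\mu(\pi)$. We have used $O(1)$ auxiliary vertices per leaf.

If $q=1$, take $c'=1$, so that $L=\min\{n,d\}$. Use $D$ leaves with distinct labels, where $D=\Theta(L)$ is small enough for the size and degree bounds, and add isolated vertices. The terms $t_\pi$ distinguish the leaves, so their types differ by Lemma 3.5. From now on, let $q\ge2$.

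*Profiles.* Let $\Lambda_1$ be the set of labels with values in $[D]$, and $\Lambda_2$ the set of labels with values in $[2D]\setminus[D]$. For $\Lambda\in\{\Lambda_1,\Lambda_2\}$, let $P_1(\Lambda)=\Lambda$. Let $P_{j+1}(\Lambda)$ be the set of multisets of $D^{b\rho_j}$ elements of $P_j(\Lambda)$. Then
$$\log|P_{j+1}(\Lambda)|\ge D^{b\rho_j}\bigl(\log|P_j(\Lambda)|-b\rho_j\log D\bigr).$$
We have $|\Lambda|=D^{3^b}$ and $3^b\ge b(b+1)+1=b\rho_1+1$. Hence $\log|P_2(\Lambda)|\ge D^{g_2}\log D$. For $j\ge2$ and large $D$, the bracket is at least $\frac12\log|P_j(\Lambda)|$. So there are constants $c_1>0$ and $D_0$ with
$$\log|P_q(\Lambda)|\ge c_1D^g\log D\qquad\text{for }D\ge D_0.\tag{2}$$

*Butterflies.* A *butterfly* has main vertices $(i,\bar\alpha)$ with $0\le i\le g$ and $\bar\alpha\in[D]^g$. There is an edge from $(i-1,\bar\alpha)$ to $(i,\bar\alpha')$ whenever $\bar\alpha$ and $\bar\alpha'$ agree outside coordinate $i$. The vertices of layer 0 are *roots*, and those of layer $g$ are leaves. In layer $i'>i$, the vertex $(i,\bar\alpha)$ reaches exactly the vertices that agree with $\bar\alpha$ outside coordinates $i+1,\dots,i'$, each by a unique path.

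The *profile* of a leaf is its label. The profile of a vertex in layer $g-g_{j+1}$ is the multiset of the profiles of the $D^{b\rho_j}$ vertices it reaches in layer $g-g_j$. By induction, the profile of $(i,\bar\alpha)$ depends only on $\alpha_1,\dots,\alpha_i$. It is the nested multiset of the labels of the leaves with this prefix.

Thus any $p\in P_q(\Lambda)$ can be made the profile of all $D^g$ roots. We write $p$ as a nested list and assign its labels to the leaves in lexicographic order.

*The structure.* Let $M\le|P_q(\Lambda_1)|=|P_q(\Lambda_2)|$ be a multiple of $D^g$. Choose distinct $p_1,\dots,p_M\in P_q(\Lambda_1)$ and distinct $p'_1,\dots,p'_M\in P_q(\Lambda_2)$. Arrange $M^2$ roots in an $M\times M$ array.

Split row $i$ into groups of size $D^g$, and make each group the root layer of a new butterfly with profile $p_i$. Do the same for each column $i'$ with $p'_{i'}$. The root in position $(i,i')$ then has the multiset union $p_i\uplus p'_{i'}$ as its profile. Since $\Lambda_1$ and $\Lambda_2$ are disjoint, all roots have distinct profiles.

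The structure has at most $c_2M^2$ vertices for a constant $c_2$. Its degree is at most $D+3^b\cdot2D\le3^{b+1}D$.

*Defining the profiles.* For a label $\mu$, let $\psi_\mu(x)=\bigwedge_\pi t_\pi(x)=\mu(\pi)$. For a profile $p$ occurring in layer $g-g_{j+1}$, let
$$\psi_p(x)=\bigwedge_{p'\in p}\Bigl(\#\bar z.\bigl(\mathrm{walk}_j(x,\bar z)\wedge\psi_{p'}(z_b)\bigr)=\text{multiplicity of $p'$ in $p$}\Bigr).$$
This formula has rank $j+1$. Paths are unique, and all profiles in one layer have the same size. So $\psi_p$ holds at a vertex of that layer exactly if its profile is $p$. Hence $\mathrm{FOCN}[q,b]$ distinguishes all roots, and their local types differ by Lemma 3.5.

*Choice of $D$ and $M$.* Let $D\ge D_0$ be minimal with $2^{c_1D^g\log D}\ge L$. Then $D^g=O(\log L)$. If $c'$ is small enough, we also have $3^{b+1}D\le d$. Let $M$ be the largest multiple of $D^g$ with $c_2M^2\le L$. Then $M^2=\Omega(L)$, and $M\le L\le|P_q(\Lambda_1)|$ by (2). Finally, add isolated vertices to reach size $n$. ∎

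*Proof of Theorem 7.1.* Let $S$ be the set of $\Omega(L)$ elements from Lemma 7.4. By Lemma 3.4(1), the tuples in $S^k$ have pairwise distinct local types. By Lemma 4.1(1), the set $S^k$ is shattered, even without parameters. This gives the bound on the VC dimension. The bound on the number of examples follows from Lemma 7.3 applied to $S^k$. ∎

The formulas that shatter $S^k$ are long, so one might hope to recover polylogarithmic degree by bounding the length of the target formula. Under local access, this does not help. The next theorem covers, in particular, all learners that return Boolean combinations of sphere formulas.

**Theorem 7.5.** *For every $\gamma>0$, there is an FOCN formula $\varphi(x)$ without parameters or number variables with the following property. Consider any learner with local access whose hypotheses are evaluated with local access. On structures of degree at most $(\log n)^\gamma$, it needs $\Omega(n)$ examples labelled by $\varphi$ to reach error at most $1/10$ with probability at least $9/10$.*

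*Proof.* Take $b=1$ and $q\ge2$ with $g>1/\gamma$. For large $n$, the construction of Lemma 7.4 gives a structure $\mathcal B$ of size $\lfloor n/3\rfloor$ and degree at most $(\log n)^\gamma$ with a set $S$ of $\Omega(n)$ roots of distinct profiles.

Equality of profiles is definable independently of $n$. Let $\mathrm{eq}_1(x,y)=\bigwedge_\pi t_\pi(x)=t_\pi(y)$, and let
$$
\begin{aligned}
s_j(x,z)&=\#(z').\bigl(\mathrm{step}_j(x,z')\wedge\mathrm{eq}_j(z',z)\bigr),\\
\mathrm{eq}_{j+1}(x,y)&=\forall z\,\bigl(\mathrm{step}_j(x,z)\to s_j(x,z)=s_j(y,z)\bigr).
\end{aligned}
$$
By induction, two vertices in layer $g-g_j$ satisfy $\mathrm{eq}_j$ exactly if their profiles agree.

For $Q\subseteq S$, let $\mathcal A_Q$ consist of two disjoint copies of $\mathcal B$. In the second copy, *mark* each root from $Q$ by giving it a new looped in-neighbour. This respects the degree bound and changes no profile. Add isolated vertices to reach size $n$. Put
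$$\varphi(x)=\exists y\,\Bigl(\neg E(y,y)\wedge\neg\exists z\,\mathrm{step}_0(z,y)\wedge\exists z\,\bigl(E(z,z)\wedge E(z,y)\bigr)\wedge\mathrm{eq}_q(x,y)\Bigr).$$
The first three conjuncts say that $y$ is a marked root. So among the roots of the first copy, $\varphi$ holds exactly on $Q$.

Draw the examples uniformly from these roots. Neither the learner nor the evaluation of its hypothesis can leave the first copy, which does not depend on $Q$. Their only information about $Q$ is the sample, and Lemma 7.3 applies. ∎

## 8 Conclusion

Local types give an exact and efficiently computable description of FOCN-definable concepts. For consistent learning, counting causes no loss in the admissible degree: the running time is polynomial in $d$, as for first-order logic. For PAC learning, counting does cause a loss. The worst-case VC dimension is $2^{\Theta(d^g\log d)}$, and for $q\ge2$ this fixes the degree threshold up to a constant factor.

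Three quantitative questions remain open. For $\ell>0$, the exponents of $d$ in Theorems 5.1 and 5.2 do not match. For the sphere version of PAC learning with fixed $q\ge2$ and $b$, we only place the threshold between the orders $(\log n)^{1/(r+a)}$ and $(\log n/\log\log n)^{1/g}$. Finally, our lower bounds use loops and directed edges, and we have not determined the exponent for simple undirected graphs.
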